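# Minimax estimation in compound functional models with arbitrary overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compound function of $d$ variables is a sum of $m$ atoms, each depending on $s$ variables and lying in a Sobolev ball of smoothness $\beta$. Its minimax rate of estimation in white noise is known when every variable enters a bounded number of atoms. We remove this hypothesis and determine the minimax risk for all $d,s,m$, all radii and all noise levels, up to constants depending only on $\beta$. The earlier rate remains an upper bound under arbitrary overlaps if and only if $s\le 2\beta+1$. The new rate is attained adaptively by a thresholding rule whose thresholds solve one convex program.

## 1. Introduction

Functions of many variables can be estimated at a useful rate only under structural assumptions. A flexible assumption of this kind is the compound functional model of Dalalyan, Ingster and Tsybakov [6], in which the unknown function is a sum of smooth functions of few variables. The minimax rate found in [6] requires the corresponding sets of variables to be almost disjoint. This excludes, for instance, a covariate that interacts with many others. Here we treat arbitrary overlaps, and we also address the question of tractable computation left open in [6].

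We observe $dY(\mathbf x)=f(\mathbf x)\,d\mathbf x+\varepsilon\,dW(\mathbf x)$ on $[0,1]^d$, where $W$ is a Brownian sheet and $\varepsilon>0$ is known. Let $\{\varphi_{\mathbf j}\}_{\mathbf j\in\mathbb Z^d}$ be an orthonormal system with $\varphi_{\mathbf 0}\equiv1$, such as the tensor trigonometric basis. With $\theta_{\mathbf j}=\theta_{\mathbf j}[f]=\langle f,\varphi_{\mathbf j}\rangle$, the observations become
$$Y_{\mathbf j}=\theta_{\mathbf j}+\varepsilon\xi_{\mathbf j},$$
where the $\xi_{\mathbf j}$ are independent standard Gaussian variables.

### 1.1 Notation

A $k$-set is a subset of $\{1,\dots,d\}$ with $k$ elements. We write $\binom s{\le j}=\sum_{i\le j}\binom si$, and $z(S)=\sum_{u\in S}z_u$ for any array $z$. We set
$$R=\frac L{\varepsilon^2},\qquad \gamma_k=\frac k{2\beta+k},\qquad \sigma=\frac1{2\beta},\qquad k_0=\lfloor2\beta\rfloor+1 .$$
Unless stated otherwise, the positive constants $c,C$ and those implied by $\lesssim,\asymp$ depend only on $\beta$. They may change from line to line.

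### 1.2 The model

Put $\|g\|_\beta^2=\sum_{\mathbf j}|\mathbf j|_\infty^{2\beta}\theta_{\mathbf j}[g]^2$. The ball $W_V(\beta,L)$ consists of the functions $g$ with $\|g\|_\beta^2\le L$ that are spanned by the $\varphi_{\mathbf j}$ with $\emptyset\ne\operatorname{supp}\mathbf j\subseteq V$.

Let $1\le s\le d$, $M=\binom ds$ and $1\le m\le M$. A *structure* is a family $\mathcal H$ of $m$ distinct $s$-sets. The class $\mathcal F_{s,m}(L)$ consists of all functions
$$f=\bar f+\sum_{V\in\mathcal H}f_V,\qquad \bar f\in\mathbb R,\quad f_V\in W_V(\beta,L),$$
where $\mathcal H$ is any structure. We study
$$\mathcal R=\inf_{\tilde f}\ \sup_{f\in\mathcal F_{s,m}(L)}\mathbf E_f\|\tilde f-f\|_2^2 .$$

**Remark 1.** In [6] the sets $V$ may also have fewer than $s$ elements. If $d\ge3s$ or $m\le2$, the resulting class lies between $\mathcal F_{s,m\wedge M}(L)$ and $\mathcal F_{s,m\wedge M}(4L)$, so our results apply to it. This covers the range $d\ge sm$ of the lower bounds in [6].

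For $m\le2$ the inclusions are immediate. For $d\ge3s$, spread each smaller set uniformly over the $s$-sets containing it. Every $s$-set receives mass $\sum_{i<s}\binom di/M\le1$. By Hall's theorem the smaller sets can be assigned to distinct $s$-sets containing them, so each $s$-set carries at most two atoms.

The *degree* $\deg U$ of a set $U$ is the number of $V\in\mathcal H$ containing it. Let
$$D_k=\binom{d-k}{s-k},\qquad \rho_k=\frac{mD_k}M=\frac{m\binom sk}{\binom dk},\qquad \Lambda=\log\frac{eM}m,\qquad \lambda_k(r)=\log\frac{er}{\rho_k},$$
with $D_k=0$ for $k>s$. The degrees of $k$-sets have mean $\rho_k$ and are at most $m\wedge D_k$. On the interval $I_k=[1\vee\rho_k,\ m\wedge D_k]$ we have $1\le\lambda_k\le\Lambda$.

The ratios $p_k=D_{k+1}/D_k=(s-k)/(d-k)$, $k<s$, are non-increasing. With $p=s/d$, this fact and Bernoulli's inequality give
$$D_{k+l}\le \frac{D_kD_l}M,\qquad \rho_k\le mp^k,\qquad p_k\ge\max\big\{p(1-k/s),\ p^{s/(s-k)}\big\}.\tag{1}$$

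For $r\in[1,m]$, let $\kappa=\kappa(r)=\max\{k:D_k\ge r\}$. A set of degree at least $r$ has at most $\kappa$ elements. Moreover,
$$\kappa\ge1\ \text{ and }\ r\ge\rho_{\kappa-1}\quad\Longrightarrow\quad\Lambda\le2\lambda_\kappa(r).\tag{2}$$
Indeed, $\Lambda-\lambda_\kappa(r)=\log(D_\kappa/r)$. This vanishes if $\kappa=s$. Otherwise $D_\kappa/r\le1/p_\kappa\le2/p_{\kappa-1}\le2r/\rho_\kappa$.

## 2. Main results and relation to earlier work

Define
$$\Phi_k(E,n)=\min\{E,\ E^{\gamma_k}n^{1-\gamma_k}\},\qquad r_{k,i}=D_k\Big(1\wedge\frac m{D_i}\Big),\qquad a_k(r)=s\wedge\frac\Lambda{\lambda_k(r)} .$$
In the next three formulas $1\le k\le s$, and an empty maximum is zero:
$$\psi_1=\max_k\ \max_{0\le i\le k,\ r_{k,i}\ge1}\ \Phi_k\Big(mr_{k,i}R,\ \frac m{r_{k,i}}\binom{s-i}{k-i}\Big),$$
$$\psi_2=\max_k\ \max_{r\in I_k}\ \min\Big\{mrR,\ \frac mr\Lambda,\ \frac mr\binom sk\lambda_k(r)\Big\},$$
$$\psi_3=\max_{k\le k_0}\ \max_{r\in I_k,\ r\le\rho_{k-1}}\ \min\Big\{mrR,\ \frac mr\,a_k(r)\Big[\binom s{k-1}+\log\frac s{a_k(r)}\Big]\Big\}.$$

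**Main Theorem.** *Let $\psi=1+\psi_1+\psi_2+\psi_3$. For all $\beta,L,\varepsilon>0$, $1\le s\le d$ and $1\le m\le\binom ds$,*
$$c(\beta)\,\varepsilon^2\psi\le\mathcal R\le C(\beta)\,\varepsilon^2\psi .$$
*The upper bound is attained by an estimator that depends only on $\varepsilon$ and $d$.*

The formula reflects the following mechanism. If $r$ atoms share a set $U$ of $k$ variables, their components on $U$ can coincide. Amplitudes then add, and the total energy rises from $mL$ to $mrL$. The term $\psi_1$ is the cost of estimating such components when the atoms are arranged around common cores of $i$ variables. The term $\psi_2$ is the cost of locating them. The term $\psi_3$ comes from atoms that draw several variables from a small common pool.

In two important cases the rate simplifies.

**Corollary 1.** *(a) With constants depending on $s$ and $\beta$,*
$$\frac{\mathcal R}{\varepsilon^2}\asymp1+\max_{1\le k\le s}\ \max_{r\in I_k}\ \frac mr\min\big\{r^2R,\ (r^2R)^{\gamma_k}+\lambda_k(r)\big\}.$$
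*(b) If $s\ge3$, $d\ge sm$ and $L\ge\varepsilon^2$, then, with constants depending only on $\beta$,*
$$\mathcal R\asymp mL^{\frac s{2\beta+s}}\varepsilon^{\frac{4\beta}{2\beta+s}}+(m^2L)^{\frac{s-1}{2\beta+s-1}}\varepsilon^{\frac{4\beta}{2\beta+s-1}}+\min\big\{m^2L,\ m\varepsilon\sqrt{L\Lambda},\ m\varepsilon^2\Lambda\big\}.$$

**Comparison with [6].** That paper assumes $\|\sum_Vf_V\|_2^2\le C_*\sum_V\|f_V\|_2^2$ for all choices of atoms. This is equivalent to requiring that each variable lie in at most $C_*$ sets of $\mathcal H$. Under this condition and restrictions on $L$ and $\varepsilon$, it obtains the rate
$$m\Big\{L^{\frac s{2\beta+s}}\varepsilon^{\frac{4\beta}{2\beta+s}}+s\varepsilon^2\log\frac{Cd}{sm^{1/s}}\Big\},\tag{3}$$
with lower bounds for $d\ge sm$. The arXiv version also truncates (3) at level $L$. That level should be $mL$, as its Proposition 1 shows when $L=\varepsilon^2$.

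Suppose $L\ge\varepsilon^2$. If $s\le2\beta+1$, then $\gamma_k\le1/2$ for $k<s$, and Corollary 1(a) shows that (3) remains an upper bound under arbitrary overlaps. If $s>2\beta+1$, take $d=sm$ and let $m\to\infty$. The term $k=i=s-1$ of $\varepsilon^2\psi_1$ then exceeds (3) by a power of $m$.

The difference also appears where consistent estimation is possible. For $\beta=L=1$, $s=7$, $d=7m$ and $m\asymp\varepsilon^{-1/4}$, the risk is of order $\varepsilon^{1/8}$, whereas (3) is of order $\varepsilon^{7/36}$.

**Other work.** The additive case $s=1$ has no overlaps and is well understood [1, 14, 17]; see [7] for recent results with dependent designs. Yang and Tokdar [16] treat multivariate atoms in regression. Their constants depend on $s$ and on a bound for the number of atoms per variable, and they point out that the Cauchy–Schwarz inequality loses a factor $m$ without such a bound. Bhattacharya, Fan and Mukherjee [3] obtain rates up to logarithms for interactions of fixed order. Their components have zero marginals, which rules out the accumulation described above. Park, Kim and Kim [13] allow overlaps, but for a fixed collection of components.

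To our knowledge, the minimax rate under unrestricted overlaps was not known even for fixed $s\ge2$. Uniformity in $s$ leads to an extremal problem on sums of powers of degrees in hypergraphs. For squared degrees of $(s-1)$-sets, this problem goes back to Ahlswede and Katona [2]. Zeng [18] solved that case asymptotically for fixed $s$, also using families with common cores. We need only rough bounds, but for all powers and all $s$.

## 3. The estimator and upper bounds

By scaling, we assume from now on that $\varepsilon=1$ and $L=R$. Fix $\bar s\le d$ and $T\in\mathbb N\cup\{\infty\}$, and let
$$J=\{\mathbf j\ne\mathbf 0:\ |\operatorname{supp}\mathbf j|\le\bar s,\ |\mathbf j|_\infty\le T\},\qquad J_{U,t}=\{\mathbf j\in J:\ \operatorname{supp}\mathbf j=U,\ |\mathbf j|_\infty\le t\}.$$
The construction has two steps.

**Describing the noise.** For $z\in[0,\infty)^J$ and $U\neq\emptyset$, put
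$$y_U=y_U(z)=\sup_{t\ge0}\big\{\tfrac18z(J_{U,t})-|J_{U,t}|\big\}\ge0 .$$
A *test* is a quadruple $\alpha=(V,W,W',j)$ with $W\subseteq W'\subseteq V$, $1\le|V|\le\bar s$ and $0\le j\le|V|$. Writing $v=|V|$ and $w=|W'|$, set
$$\mathcal U_\alpha=\{\emptyset\ne U\subseteq V:\ |U\setminus W|\le j+1,\ |U\setminus W'|\le j\},$$
$$G_\alpha(z)=\sum_{U\in\mathcal U_\alpha}\big[(y_U-|W|)_+-2e^{-|W|}\big],\qquad \pi_\alpha^{-1}=(v+1)^4\binom dv\binom vw2^w .$$
The plausible noise energies form the convex set
$$\mathcal Z=\Big\{z\in[0,\infty)^J:\ \sum_\alpha\pi_\alpha e^{G_\alpha(z)}\le2\Big\}.$$

**Thresholding.** Let $\hat z$ minimize $\sum_{\mathbf j\in J}(Y_{\mathbf j}^2-z_{\mathbf j})_+$ over $\mathcal Z$, up to an additive error 1. Define
$$\hat\theta_{\mathbf j}=Y_{\mathbf j}\mathbf 1(Y_{\mathbf j}^2>2\hat z_{\mathbf j}),\qquad \hat f=Y_{\mathbf 0}+\sum_{\mathbf j\in J}\hat\theta_{\mathbf j}\varphi_{\mathbf j}.$$

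A measurable choice of $\hat z$ exists even for $T=\infty$, since $\mathcal Z$ is compact in the product topology and the objective is lower semicontinuous. The weights $\pi_\alpha$ play the same role as in model selection [4]. The program is related to the fractional set cover relaxations behind the latent group Lasso [11, 12]. For a different approach to fast estimation, over symmetric norm balls, see [10].

**Theorem 1.** *If $\bar s\ge s$ and $T\ge\psi$, then $\sup_{f\in\mathcal F_{s,m}(R)}\mathbf E_f\|\hat f-f\|_2^2\le C\psi$.*

The choice $\bar s=d$, $T=\infty$ adapts to all parameters. In the original units, $T=\lceil\varepsilon^{-2}\rceil$ suffices whenever the rate $\varepsilon^2\psi$ is at most 1.

For finite $T$, the number of tests and the size of each $\mathcal U_\alpha$ are polynomial in $|J|$. The set $\mathcal Z$ contains the unit cube and has diameter polynomial in $|J|$. Hence the ellipsoid method [8] computes $\hat f$ in time polynomial in the size of the data $(Y_{\mathbf j})_{\mathbf j\in J}$, whatever the value of $m$.

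We first record some inequalities valid for every $z\in\mathcal Z$. If $U\in\mathcal U_\alpha$, then $U\setminus W$ consists of at most $j$ elements of $V$ and at most one further element, which lies in $W'$. Thus $|\mathcal U_\alpha|\le2^{|W|}(1+w)\binom v{\le j}$, and
$$y(\mathcal A)\le|W|\,|\mathcal A|+2(1+w)\binom v{\le j}+G_\alpha\qquad\text{for }\mathcal A\subseteq\mathcal U_\alpha.\tag{4}$$

Take one test $\alpha_V=(V,W_V,W'_V,j)$ for each $V\in\mathcal H$, and let $\bar w$ be the mean of $|W'_V|$. Jensen's inequality gives
$$\frac1m\sum_{V\in\mathcal H}G_{\alpha_V}\le\Lambda+4\log(s+1)+\bar w\log\frac{2es}{\bar w}.\tag{5}$$
In particular, the tests $(V,V,V,0)$ yield
$$\sum_{U\neq\emptyset:\ \deg U\ge1}y_U\le Cm(4^s+\Lambda).\tag{6}$$

Finally, (4) with the tests $(U,U,U,0)$ gives $\sum_{|U|=k}e^{y_U}\le C^k\binom dk$. So every family $\mathcal A$ of $n$ $k$-sets satisfies
$$y(\mathcal A)\le Ckn+n\log\Big(e\binom dk\Big/n\Big).\tag{7}$$

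**Proof of Theorem 1.** We begin with an oracle inequality: for every finite $S\subseteq J$,
$$\mathbf E_f\|\hat f-f\|_2^2\le C\Big\{1+\sum_{\mathbf j\notin S\cup\{\mathbf 0\}}\theta_{\mathbf j}^2+\sup_{z\in\mathcal Z}z(S)\Big\}.\tag{8}$$

At $z=(2\xi_{\mathbf j}^2)$ the variables $y_U$ are independent, and $\mathbf Ee^{y_U}\le\sum_{t\ge0}(\sqrt2/e)^{2t}<2$. Therefore $\mathbf Ee^{(y_U-u)_+}\le1+2e^{-u}$, and so $\mathbf Ee^{G_\alpha}\le1$. Since $\sum\pi_\alpha\le1$, we have $(2\xi_{\mathbf j}^2)\in\mathcal Z$ with probability at least $1/2$.

By Gaussian isoperimetry [5], the $\ell_2$ distance from $\xi$ to a set of Gaussian measure at least $1/2$ is stochastically dominated by the positive part of a standard Gaussian variable. We can thus write $\xi=\xi'+\zeta$, with $z'=(2\xi_{\mathbf j}'^2)\in\mathcal Z$ and $\mathbf E|\zeta|_2^2\le1$.

Now compare the objective at $\hat z$ and at $z'$. Off $S$, use $(Y_{\mathbf j}^2-z'_{\mathbf j})_+\le2(\theta_{\mathbf j}+\zeta_{\mathbf j})^2$. On $S$, use $Y_{\mathbf j}^2\le(Y_{\mathbf j}^2-\hat z_{\mathbf j})_++\hat z_{\mathbf j}$. We obtain
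$$\frac12\sum_{J\setminus S}\hat\theta_{\mathbf j}^2\le\sum_{J\setminus S}(Y_{\mathbf j}^2-\hat z_{\mathbf j})_+\le1+2\sum_{J\setminus S}(\theta_{\mathbf j}+\zeta_{\mathbf j})^2+\hat z(S).$$
On $S$ we have $(\hat\theta_{\mathbf j}-Y_{\mathbf j})^2\le2\hat z_{\mathbf j}$ and $\xi_{\mathbf j}^2\le z'_{\mathbf j}+2\zeta_{\mathbf j}^2$. These bounds prove (8).

Let $f$ have structure $\mathcal H$. For a constant $A\ge64$, set
$$\tau_0=\frac{2\psi}{mR},\qquad \tau=A\tau_0,\qquad S=\big\{\mathbf j\in J:\ \deg(\operatorname{supp}\mathbf j)\ge\tau|\mathbf j|_\infty^{2\beta}\big\}.$$
By the Cauchy–Schwarz inequality, $\theta_{\mathbf j}^2\le\deg(\operatorname{supp}\mathbf j)\sum_V\theta_{\mathbf j}[f_V]^2$. Hence $\sum_{J\setminus S}\theta_{\mathbf j}^2\le\tau mR=2A\psi$.

Likewise, the frequencies above $T$ contribute at most $ET^{-2\beta}$, where $E=mr_{1,1}R$. The term $k=i=1$ of $\psi_1$ gives $E\le\psi^{2\beta+1}$, so this contribution is at most $\psi$.

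Finally, let
$$\mathcal G=\{U\ne\emptyset:\deg U\ge\tau\},\qquad N=\sum_{U\in\mathcal G}2^{|U|}(\deg U/\tau)^{\sigma|U|}.$$
The set $S$ is a union of sets $J_{U,t}$, one for each $U\in\mathcal G$, and $|S|\le N$. Thus $z(S)\le8N+8y(\mathcal G)$. The following lemma, proved in Appendix A, completes the proof. ∎

**Lemma 1.** *If $A=A(\beta)$ is large enough, then $N+y(\mathcal G)\le C\psi$ for every structure and every $z\in\mathcal Z$.*

The same estimator attains the rate of [6] when the overlaps are bounded.

**Theorem 2.** *Let $\bar s\ge s$ and $T\ge R$. If each variable lies in at most $C_*$ sets of the structure of $f$, then*
$$\mathbf E_f\|\hat f-f\|_2^2\le C\big\{1+m\min(C_*R,\ C_*R^{\gamma_s}+\Lambda)\big\}.$$

**Proof.** Taking $S=\emptyset$ in (8) gives $C(1+C_*mR)$. This suffices if $x=R^{1/(2\beta+s)}\le4$, since then $R\le4^{2\beta}R^{\gamma_s}$. Otherwise, let $S$ consist of the nonzero $\mathbf j$ supported in some $V\in\mathcal H$ with $|\mathbf j|_\infty\le x/3$. The squared bias is at most $9^\beta C_*mx^s$, and (6) gives $z(S)\le Cm(x^s+\Lambda)$. ∎

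## 4. Lower bounds

Call a family $\mathcal A$ of $k$-sets *$B$-admissible* if the class contains every sum $\sum_{U\in\mathcal A}g_U$, where $g_U$ is spanned by the $\varphi_{\mathbf j}$ with $\operatorname{supp}\mathbf j=U$ and $\|g_U\|_\beta^2\le B$. The next lemma, proved in Appendix B, produces such families.

**Lemma 2.** *Let $r,h,C_1\ge1$. Let $Q$ be a measure on pairs $(V,\mathcal P)$, where $V$ is an $s$-set and $\mathcal P$ is a family of at most $h$ $k$-subsets of $V$. Assume that:*

- *the total mass of $Q$ is at most $C_1m$;*
- *$Q(V=v)\le C_1$ for every $s$-set $v$;*
- *at least $mh/(C_1r)$ sets $U$ satisfy $Q(U\in\mathcal P)\ge r/C_1$.*

*Then these sets contain a $B$-admissible family of size at least $cmh/r$, where $B=cr^2R/h$ and $c$ depends only on $C_1$.*

### 4.1 Bounds from a fixed structure

By Assouad's lemma [15], the minimax risk over $[-\mu,\mu]^n$ is at least $cn(\mu^2\wedge1)$. Apply this, for each $U$ in a $B$-admissible family, to the $(2u)^k$ coefficients with support $U$ and $|\mathbf j|_\infty\le u=\lceil B^{1/(2\beta+k)}\rceil$. Each $U$ contributes at least
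$$c\min\{(2u)^k,Bu^{-2\beta}\}\ge c\min\{B,B^{\gamma_k}\}.$$
Under the assumptions of Lemma 2 we therefore have
$$\mathcal R\gtrsim\Phi_k(mrR,\ mh/r)\ge\min\{mrR,\ mh/r\}.\tag{9}$$

Let $\psi_3'$ be defined like $\psi_3$, but without the term $\log(s/a_k(r))$.

**Proposition 1.** $\mathcal R\gtrsim1+\psi_1+\psi_3'$.

**Proof.** Estimating $\bar f$ costs 1. For the other terms we use two constructions.

*Cores.* Let $0\le i\le k$ and $1\vee(m/D_i)\le t\le M/D_i$. Put
$$r=\frac{mD_k}{tD_i},\qquad h=\binom{s-i}{k-i},\qquad n=t\binom{d-i}{k-i}=\frac{mh}r,$$
and assume $r\ge1$. Include each $i$-set in a random family $\mathcal C$ independently, with probability $t/\binom di$.

Call an $s$-set *light* if it contains at most four members of $\mathcal C$. Call a pair $(Z,U)$ with $Z\in\mathcal C$, $Z\subseteq U$ and $|U|=k$ *good* if at least half of the $s$-sets containing $U$ are light.

Given $Z\in\mathcal C$, an $s$-set contains on average at most $tD_i/M\le1$ other members of $\mathcal C$. By two applications of Markov's inequality, $(Z,U)$ is then good with probability at least $1/2$. The number of good pairs thus has mean at least $n/2$ and second moment at most $2n^2$. By the Paley–Zygmund and Markov inequalities, with probability at least $1/64$ there are at least $n/4$ good pairs and $|\mathcal C|\le64t$. Each $U$ occurs in at most four good pairs.

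For each $Z\in\mathcal C$ and each light $V\supseteq Z$, give mass $m/(tD_i)\le1$ to the pair $(V,\{U:Z\subseteq U\subseteq V,\ |U|=k\})$. A set $U$ from a good pair has $Q(U\in\mathcal P)\ge r/2$, so Lemma 2 applies. Taking $t=1\vee(m/D_i)$ in (9) gives $\mathcal R\gtrsim\psi_1$. Taking $i=k$ and $t=m/r$ gives
$$\mathcal R\gtrsim\Phi_k(mrR,\ m/r)\qquad\text{for all }r\in I_k.\tag{10}$$

*Pools.* Consider the term of $\psi_3$ indexed by $(k,r)$, and put $K=r/\rho_k$ and $a=a_k(r)$. If $s<2k_0$, the whole term is covered by (10), so assume $s\ge2k_0$.

If $K<8$, give mass $m/M$ to each $s$-set paired with all its $k$-subsets. Then (9) holds with $h=\binom sk\gtrsim s\binom s{k-1}$, which again covers the whole term.

Let $K\ge8$. Since $r\le\rho_{k-1}$, we have $p\le2p_{k-1}\le2/K\le1/4$. Set $b=\lceil a/4\rceil\le s/2$ and $w=\lceil2b/(Kp)\rceil$, so that $b\le w\le b/(2p)\le d/4$. Fix a pool of $w$ variables. The number of $s$-sets meeting the pool in exactly $b$ elements is
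$$\binom wb\binom{d-w}{s-b}\ge\Big(\frac2{Kp}\Big)^b(1-2p)^wD_b\ge M(e^2K)^{-b}\ge\frac m{e^2}.$$
The second step uses $D_b\ge M(p/2)^b$. The last uses $K\le M/m$ if $b=1$, and $2b\lambda_k(r)\le a\lambda_k(r)\le\Lambda$ otherwise.

Spread mass $m$ uniformly over these $s$-sets $V$. Let $\mathcal P$ consist of the $k$-subsets of $V$ that meet the pool exactly once, so that $h=b\binom{s-b}{k-1}\asymp a\binom s{k-1}$. There are $n=w\binom{d-w}{k-1}$ $k$-sets meeting the pool exactly once. Each has $Q(U\in\mathcal P)=mh/n\asymp mKp^k\asymp r$. Now (9) gives the corresponding term of $\psi_3'$. ∎

### 4.2 Bounds from the uncertainty about the structure

We use the following consequence of Fano's inequality, proved in Appendix B.

**Lemma 3.** *Let $0<\delta\le1$ and $n=\delta\binom dk$. Let $\mathcal C$ be a random family of $k$-sets with $\mathbf P(\mathcal A\subseteq\mathcal C)\le\delta^{|\mathcal A|}$ for every family $\mathcal A$. Suppose that, with probability at least $c_1$, it contains a $B$-admissible family of size at least $c_1n$. Then $\mathcal R\ge cn\min\{B,\log(e/\delta)\}$, where $c$ depends only on $c_1$.*

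**Proposition 2.** $\mathcal R\gtrsim\psi_2+\psi_3$.

**Proof.** For $k\ge2$, the logarithm in $\psi_3$ is at most $\binom s{k-1}$, so Proposition 1 suffices. For $k=1$, only the case $s\ge 2k_0$, $K\ge8$ remains. Choose the pool uniformly at random and apply Lemma 3 with $\delta=w/d\le a/s$. This proves $\mathcal R\gtrsim\psi_3$.

Now fix $k$ and $r\in I_k$, and put $K=r/\rho_k$ and $\lambda'=\log\big(eK\binom sk\big)$. The core construction with $i=k$ and $t=m/r$, together with Lemma 3, gives
$$\mathcal R\gtrsim\min\{mrR,\ m\lambda'/r\}.\tag{11}$$
This covers the $(k,r)$ term of $\psi_2$ if $\Lambda\le4\lambda'$. If $\kappa(r)>k$, that term is covered by (2) and by (11) at level $\kappa(r)$.

We may thus assume $k=\kappa(r)$ and $\Lambda>4\lambda'$. Then $k<s$, so $s\le e^{\Lambda/4}$. Also $p_k\le r/D_k\le e^{-3\Lambda/4}$. Hence $sp_k\le e^{-\Lambda/2}$.

Let $\chi(h)=h\log\big(eK\binom sk/h\big)$, and let $h$ be the largest integer in $[1,\binom sk]$ with $\chi(h)\le\Lambda/2$. Since $\chi(h+1)\le2\chi(h)$,
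$$\chi(h)\ge\min\Big\{\frac\Lambda4,\ \binom sk\lambda_k(r)\Big\}.$$
Put $\delta=h/\big(K\binom sk\big)$. Then $n=\delta\binom dk=mh/r\ge1$ and $\delta^{-h}\le e^{\Lambda/2}$. Include each $k$-set in $\mathcal C$ independently, with probability $\delta$.

Fix any $h$ $k$-subsets of $\{1,\dots,s\}$. Let $(V,\mathcal P)$ be the image of $\{1,\dots,s\}$ and of these subsets under a uniform random injection into $\{1,\dots,d\}$. Given $\mathcal C$, let $Q$ be $m\delta^{-h}$ times the law of $(V,\mathcal P)$, restricted to $\{\mathcal P\subseteq\mathcal C\}$. Its total mass has mean $m$, and $Q(V=v)\le m\delta^{-h}/M\le e$. Moreover,
$$Q(U\in\mathcal P)=r\,\mathbf 1(U\in\mathcal C)X_U,\qquad X_U=\delta^{1-h}\,\mathbf P\big(\mathcal P\setminus\{U\}\subseteq\mathcal C\ \big|\ U\in\mathcal P,\ \mathcal C\big).$$

The variable $X_U$ has mean 1 and is independent of the event $U\in\mathcal C$. Two independent uniform $s$-sets containing $U$ meet outside $U$ with probability at most $sp_k$. If they do not, their only common $k$-subset is $U$. Consequently $\mathbf EX_U^2\le1+\delta^{-h}sp_k\le2$, and $\mathbf P(X_U\ge1/2)\ge1/8$.

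The number of $U\in\mathcal C$ with $X_U\ge1/2$ therefore has mean at least $n/8$ and second moment at most $2n^2$. As before, Lemma 2 applies with probability bounded below. Lemma 3 then yields $\mathcal R\gtrsim\min\{mrR,\ m\chi(h)/r\}$, as required. ∎

Theorem 1 and Propositions 1 and 2 prove the Main Theorem.

## 5. Discussion and open questions

Overlaps change the rate through components that several atoms have in common. The estimator adapts to this effect without recovering the structure, which is not identifiable.

One case of the convention in [6] is not settled up to constants: sets of different sizes with $d<3s$ and $m\ge3$. There the $s$-sets need not form a constant fraction of the available sets. Let $\psi^*$ be the largest value of $\psi$ for the pairs $(l,\,m\wedge\binom dl)$, $l\le s$. Our lower bound gives $c\varepsilon^2\psi^*$. Splitting $f$ by the size of the sets, and applying (8) to the union of the corresponding sets $S$, gives $Cs^2\varepsilon^2\psi^*$. We have not closed this gap.

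The running time is polynomial in the number of coefficients used, which is itself exponential in $\bar s$. We have not studied sharp constants or regression with dependent covariates.

## Appendix A. Proof of Lemma 1

Fix a structure $\mathcal H$. We first show that most subsets of an atom that have large degree lie almost entirely in one small set. The proof is a double counting in the spirit of [9].

**Lemma 4.** *Let $\mathcal A$ be a family of sets of degree at least $r$, with weights $\omega_U\ge0$. Let $j'\ge0$ and $\ell\ge1$. Suppose that every member of $\mathcal A$ with more than $j'$ elements has at least $k_1$ elements, and that*
$$D_{k_1+\ell(j'+1)}\le m\Big(\frac r{4m}\Big)^{\ell+1}.\tag{12}$$
*Give weight $\omega_U$ to each pair $(U,V)\in\mathcal A\times\mathcal H$ with $U\subseteq V$. Then there are sets $W_V\subseteq V$, each a union of at most $\ell$ members of $\mathcal A$, such that the pairs with $|U\setminus W_V|>j'$ carry at most a quarter of the total weight.*

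**Proof.** Let $mX$ be the total weight, so that $\omega(\mathcal A)\le mX/r$. Choose $W_V$ to minimize the weight $X'_V$ of the sets $U\subseteq V$ with $|U\setminus W_V|>j'$. Let $X'$ be the mean of $X'_V$ over $\mathcal H$.

Consider sequences $U_0,\dots,U_\ell$ in $\mathcal A$ in which each term has more than $j'$ elements outside the union of its predecessors. Weight such a sequence by $\prod_t\omega_{U_t}$. Those contained in a given $V$ have total weight at least $(X'_V)^{\ell+1}$. On the other hand, each sequence is contained in at most $D_{k_1+\ell(j'+1)}$ sets $V$. By convexity and (12),
$$m(X')^{\ell+1}\le(mX/r)^{\ell+1}D_{k_1+\ell(j'+1)}\le m(X/4)^{\ell+1}.\qquad∎$$

For $64\le r\le m$, write $\kappa=\kappa(r)$ and
$$j=\max\{i:16\rho_i\ge r\},\qquad K=\frac r{\rho_{j+1}}>16,\qquad h_k=\frac1m\sum_{|U|=k,\ \deg U\ge r}\deg U\le\binom sk .$$
Both $\kappa$ and $j$ are less than $s$. There are at most $mh_k/r$ $k$-sets of degree at least $r$. Put $a=s\wedge(\Lambda/\log K)$ if $\kappa>j$, and $a=1$ otherwise. Note that $a\ge1$, because $K\le M/m$ when $\kappa>j$.

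**Lemma 5.** *If $\kappa>j$, then, for all $z\in\mathcal Z$,*
$$\sum_kh_k\le C^\kappa a\binom s{\le j},\qquad h_\kappa\le C^\kappa\Big(1+\frac{\log(D_\kappa/r)}{\log K}\Big)^\kappa\binom sj,\tag{13}$$
$$\sum_{U\ne\emptyset:\ \deg U\ge r}y_U\le C\,\frac mr\Big\{\Lambda+C^\kappa a\binom s{\le j}+\mathbf 1(j=0)\,a\log\frac{es}a\Big\}.\tag{14}$$

**Proof.** By (1), $D_{u+j+1}\le D_u\,r/(mK)$ for all $u$. Since $K/4\ge\sqrt K$ and $D_{\kappa+1}<r$, condition (12) holds for each of the following choices:

- (a) $j'=j$, $k_1=j+1$, $\ell=\lfloor2\Lambda/\log K\rfloor$;
- (b) $j'=j$, $k_1=\kappa$, $\ell=\lceil2\log(4D_\kappa/r)/\log K\rceil$;
- (c) $j'=j+t$ with $t\ge1$, $k_1=0$, $\ell=\lceil(\kappa+1)/t\rceil$.

Apply Lemma 4 with unit weights to the $k$-sets of degree at least $r$, where $k>j'$. Such a set $U\subseteq V$ with $|U\setminus W_V|\le j'$ is the union of a $(k-j')$-subset of $W_V$ and a $j'$-subset of $V$ of degree at least $r$. Hence
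$$h_k\le\frac43\binom{k\ell}{k-j'}h_{j'}.\tag{15}$$

Choice (b) gives the second bound in (13), since the binomial coefficient is at most $(e\ell)^\kappa$. Choice (a), together with $h_{j+1}\le s\binom sj$, gives
$$h_{j+1}\le3(j+1)\,a\binom sj.\tag{16}$$

For $2\le t\le\kappa-j$, use (c) with $\lfloor t/2\rfloor$ in place of $t$. Then $\ell\le6\kappa/t$, and (15) gives
$$h_{j+t}\le(C\kappa/t)^{2t}\,h_{j+\lfloor t/2\rfloor}\le e^{C\sqrt{\kappa t}}\,h_{j+\lfloor t/2\rfloor}.$$
Iterating, we get $h_{j+t}\le C^\kappa h_{j+1}$. This proves the first bound in (13).

For (14), apply Lemma 4 to all nonempty sets of degree at least $r$, with weights $y_U$. Let $W_V$ come from (c) with $t=1$. Let $W'_V$ be the union of $W_V$ and the set given by (a). Then $|W_V|\le2\kappa^2$ and $|W'_V|\le4\kappa^2a$.

With $\alpha_V=(V,W_V,W'_V,j)$, the pairs with $U\in\mathcal U_{\alpha_V}$ carry at least half of the total weight. By (4) and (5), the left side of (14) is at most
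$$\frac{2m}r\Big\{2\kappa^2\sum_kh_k+10\kappa^2a\binom s{\le j}+\Lambda+4\log(s+1)+\bar w\log\frac{2es}{\bar w}\Big\}.$$
If $j\ge1$, the last two terms are at most $Cs\le C\binom s{\le j}$. If $j=0$, observe that every element of $W'_V$ has degree at least $r$, so $\bar w\le h_1\le3a$ by (16). The last two terms are then at most $Ca\log(es/a)$. ∎

We next compare these bounds with $\psi$. If $r\ge\tau_0$, then $mrR>\psi$. The definition of $\psi$ therefore implies
$$\frac m{r_{k,i}}\binom{s-i}{k-i}\Big(\frac{r_{k,i}}{\tau_0}\Big)^{\sigma k}\le\psi\qquad\text{if }r_{k,i}\ge\tau_0\vee1,\tag{17}$$
$$\frac mr\min\Big\{\Lambda,\binom sk\lambda_k(r)\Big\}\le\psi\qquad\text{if }r\in I_k,\ r\ge\tau_0,\tag{18}$$
$$\frac mra_k(r)\Big[\binom s{k-1}+\log\frac s{a_k(r)}\Big]\le\psi\qquad\text{if }k\le k_0,\ r\in I_k,\ \tau_0\le r\le\rho_{k-1}.\tag{19}$$

**Lemma 6.** *Let $64(\tau_0\vee1)\le r\le m$, and let $k\in\{\kappa-1,\kappa\}$ satisfy $k\ge k_0$. Put*
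$$j_1=j\wedge k,\qquad r^+=\rho_{j_1}\wedge D_k,\qquad x=16r^+/r\ge1 .$$
*Let $H=h_\kappa$ if $k=\kappa$, and $H=a\binom s{\le j_1}$ if $k=\kappa-1$. Then, with $\eta=(\sigma-1/k_0)/2>0$,*
$$\frac mrH\Big(\frac r{\tau_0}\Big)^{\sigma k}\le C^kx^{-\eta}\psi .$$

**Proof.** We first show that
$$H\le C^k(1+\log x)^k\binom s{\le j_1}.\tag{20}$$
This is trivial if $\kappa\le j$ or $\kappa>s/2$. Otherwise $j_1=j$, and (1) gives $p_i\ge p^2$ for $i\le\kappa$. Since $m\ge r>D_{\kappa+1}$,
$$\Lambda\le1+2(\kappa+1)\log(1/p),\qquad \log(D_\kappa/r)\le2\log(1/p).$$

If $r^+=\rho_j$, then $Kx\ge1/p$. If $k=\kappa-1$ and $r^+=D_k$, then $x\ge1/p$. In both cases $\log(1/p)\le(1+\log x)\log K$, and (20) follows from (13) or from the definition of $a$. In the remaining case, $k=\kappa$ and $D_\kappa/r\le x$, so (13) again gives (20).

Next we find $j'\le j_1$ such that, with $i=k-j'$,
$$r_{k,i}\ge\frac{r^+}4,\qquad \binom s{\le j_1}\le C^k\binom{s-i}{j'}.\tag{21}$$
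If $k>s/2$, take $j'=0$. If $k\le s/2$, we have
$$r_{k,i}\ge D_k\wedge mp_k^{j'},\qquad r^+\le D_k\wedge mp^{j_1},\qquad \binom s{\le j'}\le C^k\binom{s-i}{j'},$$
and we distinguish two cases.

- If $k\le\sqrt s$, take $j'=j_1$. By (1), $p_k^{j'}\ge p^{j'}(1-k/s)^k\ge p^{j'}/4$.
- If $k>\sqrt s$, take $j'=\lfloor j_1(1-k/s)\rfloor$. By (1), $p_k^{j'}\ge p^{j_1}$. Also $j_1-j'\le u:=2k^2/s$, so $\binom s{\le j_1}\le(es/u)^u\binom s{\le j'}\le C^k\binom s{\le j'}$.

This proves (21). Since $r^+/4\ge\tau_0\vee1$ and $\sigma k>1$, inequality (17) now gives
$$\psi\ge C^{-k}\,\frac m{\tau_0}\binom s{\le j_1}\Big(\frac{xr}{\tau_0}\Big)^{\sigma k-1}.$$
Combine this with (20), $\sigma k-1\ge2\eta k$ and $1+\log x\le Cx^\eta$. ∎

**Proof of Lemma 1.** The constants below do not depend on $A$, which we take sufficiently large. We may assume $\tau\le m$, since otherwise $\mathcal G$ is empty.

*Step 1: large sets of large degree.* Consider the sets with $|U|\ge k_0$ and $\deg U\ge\tau\vee64$. Group them by the value $r=2^\nu(\tau\vee64)$, $\nu=0,1,\dots$, for which $r\le\deg U<2r$. Assign $k=\kappa(r)$ to the sets with $|U|=\kappa(r)$, and $k=\kappa(r)-1$ to the others.

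By (13), or trivially if $\kappa\le j$, the group $(r,k)$ has at most $C^kmH/r$ members. By Lemma 6, its contribution to $N$ is at most
$$2^k(2r/\tau)^{\sigma k}\,C^k\frac mrH\le(CA^{-\sigma})^kx^{-\eta}\psi .$$
For fixed $k$ and $j_1$, the values $x\ge1$ are distinct terms of a geometric progression with ratio 2. Summing over $r$, $j_1\le k$ and $k$, we find that these sets contribute at most $\psi$ to $N$.

*Step 2: the case $\tau<64$.* Each remaining $U\in\mathcal G$ has $\deg U<64$ or $\sigma|U|\le1$. In both cases $(\deg U/\tau)^{\sigma|U|}\le(64/\tau)^{\sigma s}\deg U$. Here $\tau_0<1$, so by (17) with $k=i=s$ these sets contribute to $N$ at most
$$m4^s(64/\tau)^{\sigma s}\le4^s(64/A)^{\sigma s}\psi\le\psi .$$
In particular $m4^s\le\psi$. Also $m\Lambda\le\psi$, by (18) with $k=s$ and $r=1$. Now (6) gives $y(\mathcal G)\le C\psi$.

*Step 3: the case $\tau\ge64$.* Let $\kappa,j,K,a,h_k$ correspond to $r=\tau$. For $1\le k\le j$ we have $\rho_k\ge\tau/16$. So (17) with $i=0$ gives
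$$\binom dk(\rho_k/\tau)^{\sigma k}\le A^{-\sigma k}\psi,\qquad \binom dk\le(16/A)^{\sigma k}\psi .$$
By the first bound and Jensen's inequality, the sets of size $k\le j$ with $k<k_0$ contribute at most $C\psi$ to $N$. By the second bound and (7), all sets of size at most $j$ contribute at most $C\psi$ to $y(\mathcal G)$. This finishes the proof if $\kappa\le j$.

Let $\kappa>j$, and let $C_1$ be the constant of Lemma 5. We claim that
$$C_1^\kappa\,\frac m\tau\,a\binom s{\le j}\le C\psi.\tag{22}$$
For $\kappa>k_0$, this follows from Lemma 6 with $k=\kappa-1$. For $\kappa\le k_0$, apply (19) with $k=j+1$ and $r=\tau/16\in(\rho_{j+1},\rho_j]$, noting that $a_k(r)\ge a$ and $\binom s{\le j}\le2^j\binom sj$. If $j=0$, the same application of (19) is valid for every $\kappa\ge1$ and gives $(m/\tau)\,a\log(es/a)\le\psi$.

The sets with $j<|U|<k_0$ contribute at most $C(m/\tau)\sum_kh_k\le C\psi$ to $N$, by (13) and (22). Hence $N\le C\psi$. Furthermore, (14) gives
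$$y(\mathcal G)\le C\psi+Cm\Lambda/\tau .$$

If $\kappa\ge j+2$, then (2) and (18) give $m\Lambda/\tau\le2\psi$, and we are done. If $\kappa=j+1$, then (18) gives either $m\Lambda/\tau\le\psi$ or
$$\bar n\log\Big(e\binom d\kappa\Big/\bar n\Big)\le\psi,\qquad \bar n=\frac m\tau\binom s\kappa\le\binom d\kappa .$$
In the latter case, $\mathcal G$ has at most $\bar n$ members of size $\kappa$. By (7), they contribute at most $CN+\psi$ to $y(\mathcal G)$. The smaller sets have already been treated. ∎

## Appendix B. Remaining proofs

**Proof of Lemma 2.** Independently for each $s$-set $v$, select at most one pair, choosing $(v,\mathcal P)$ with probability $Q(v,\mathcal P)/C_1$. The expected number of selected pairs is at most $m$.

For each $U$ in the hypothesis, the number of selected pairs with $U\in\mathcal P$ is a sum of independent Bernoulli variables with mean at least $r/C_1^2$. By the Paley–Zygmund inequality, it is at least $cr$ with probability at least $c$. Hence some outcome has at most $Cm$ selected pairs and covers a fraction $c$ of these sets at least $cr$ times each.

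Split the selected pairs into boundedly many groups of at most $m$. By the pigeonhole principle, one group covers at least $cmh/r$ of the sets at least $cr$ times each. Divide each $g_U$ equally among the atoms of this group that cover $U$. The $g_U$ have disjoint spectra, so each atom has squared Sobolev norm at most $hB/(cr)^2$. This is at most $R$ if $B=c^2r^2R/h$. Complete the structure with zero atoms. ∎

**Proof of Lemma 3.** If $\delta$ exceeds a constant $\delta_0(c_1)$, the hypercube bound of Section 4.1, with one coefficient per set, suffices.

Otherwise, let $\nu=\lceil c_1n\rceil$. By the union bound, there are at least $c_1\delta^{-\nu}$ admissible families of size $\nu$. The number of families of size $\nu$ that share more than $\nu/2$ members with a given one is at most
$$2^\nu\Big(2e\binom dk\Big/\nu\Big)^{\nu/2}\le(C/\delta)^{\nu/2}.$$
For small $\delta_0$, a greedy choice therefore yields at least $\delta^{-\nu/4}$ admissible families whose pairwise symmetric differences have size at least $\nu$.

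To each such family $\mathcal A$ associate the function $\mu\sum_{U\in\mathcal A}\varphi_{\mathbf 1_U}$, where $\mathbf 1_U$ is the indicator vector of $U$ and $\mu^2=B\wedge\frac1{16}\log(1/\delta)$. These functions belong to the class and have squared distances at least $\mu^2\nu$. Their Kullback–Leibler divergences from pure noise equal $\mu^2\nu/2$, which is at most one eighth of the logarithm of their number. Fano's inequality [15] gives $\mathcal R\ge c\mu^2\nu$. ∎

**Proof of Corollary 1.** (a) For fixed $s$, the quantities $\binom{s-i}{k-i}$, $\binom sk$ and $a_k(r)$ are bounded. Also $r_{k,i}\in I_k$ whenever $r_{k,i}\ge1$. This gives the upper bound. The lower bound follows from (10) and (11).

(b) Here $D_{s-1}\ge m$ and $\rho_1\le1$, so (2) applies to every $r\in[1,m]$. Therefore
$$\psi_2\asymp\max_{1\le r\le m}\min\{mrR,\ m\Lambda/r\}=\min\{m^2R,\ m\sqrt{R\Lambda},\ m\Lambda\}.$$
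The terms $k=i=s$ and $k=i=s-1$ of $\psi_1$ equal $mR^{\gamma_s}$ and $(m^2R)^{\gamma_{s-1}}$.

Conversely, every term of $\psi_1$ or $\psi_3$ is at most $\Phi_k(mrR,C^sm/r)$ for some $r\in I_k$. If $k=s$, then $r=1$ and this is at most $CmR^{\gamma_s}$. If $k<s$, it is at most $C(m/r)(r^2R)^{\gamma_{s-1}}$, because $\Phi_k$ is non-decreasing in $k$. The last expression is monotone in $r$, so it is at most $C\max\{mR^{\gamma_s},(m^2R)^{\gamma_{s-1}}\}$. ∎

## References

1. F. Abramovich and T. Lahav. Sparse additive regression on a regular lattice. arXiv:1307.5992.
2. R. Ahlswede and G. O. H. Katona. Graphs with maximal number of adjacent pairs of edges. *Acta Math. Acad. Sci. Hungar.* 32 (1978).
3. S. Bhattacharya, J. Fan and D. Mukherjee. Deep neural networks for nonparametric interaction models with diverging dimension. arXiv:2302.05851.
4. L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001).
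5. C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).
6. A. Dalalyan, Yu. Ingster and A. B. Tsybakov. Statistical inference in compound functional models. *Probab. Theory Related Fields* 158 (2014), 513–532. arXiv:1208.6402.
7. B. Ferrere, F. Gamboa and J.-M. Loubes. Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
8. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
9. T. Kővári, V. T. Sós and P. Turán. On a problem of K. Zarankiewicz. *Colloq. Math.* 3 (1954).
10. M. Neykov. Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.
11. G. Obozinski and F. Bach. Convex relaxation for combinatorial penalties. arXiv:1205.1240.
12. G. Obozinski, L. Jacob and J.-P. Vert. Group Lasso with overlaps: the latent group Lasso approach. arXiv:1110.0413.
13. S. Park, K. Kim and Y. Kim. SCAN: neural additive networks for scalable high-order component selection and estimation. arXiv:2611.30452.
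14. G. Raskutti, M. J. Wainwright and B. Yu. Minimax-optimal rates for sparse additive models over kernel classes via convex programming. *J. Mach. Learn. Res.* 13 (2012).
15. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
16. Y. Yang and S. T. Tokdar. Minimax-optimal nonparametric regression in high dimensions. *Ann. Statist.* 43 (2015), 652–674.
17. M. Yuan and D.-X. Zhou. Minimax optimal rates of estimation in high dimensional additive models: universal phase transition. arXiv:1503.02817.
18. J. Zeng. Uniform asymptotics for the Kleitman–West problem. arXiv:2611.05162.
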